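\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Ac}{\mathrm{Ac}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}^-}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
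\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\hO}{\widehat{O}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Kb}{\mathbf{K}^b}
\newcommand{\Vnu}{V^{\underline{\otimes}\nu}}
\newcommand{\Dkar}{\underline{Rep}(S_{\nu})}
\newcommand{\Dab}{\underline{Rep}^{ab}(S_{\nu})}

\begin{document}

\title{Schur-Weyl duality for Deligne categories over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entova Aizenbud proved that over $\bC$ the Schur-Weyl functor is an anti-equivalence between the Deligne category $\Dab$ and a localization $\hO_\nu$ of a parabolic category $O$ for $\gl_\infty$. We extend this duality to every field and every parameter, and describe the resulting tensor product in terms of $\gl_\infty$-modules.

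In characteristic $p>0$, where $\nu\in\bZ_p$, the derived category of $\Dab$ is monoidally anti-equivalent to the quotient of $\Db(\hO_\nu)$ by the modules having a Frobenius twist as a tensor factor. The abelian category $\Dab$ is cut out of this quotient by an explicit condition.

The passage to complexes is necessary. The original anti-equivalence persists on objects of level at most $r$ if and only if $r<p$, and no non-zero Serre quotient of category $O$ makes the Schur-Weyl functor exact.
\end{abstract}

\keywords{Deligne categories, Schur-Weyl duality, positive characteristic}
\maketitle

\section{Introduction}

\subsection{}

Let $V$ be a vector space with basis $e_1,e_2,\dots$, in which the vector $e_1$ is distinguished. Over $\bC$, the tensor powers of $V$ interpolate to an $Ind$-object $\Vnu$ of Deligne's category $\Dkar$, and $\gl_\infty$ acts on this object (\cite{De,EA1,EA2}). By the main theorem of \cite{EA2}, the functor $SW_\nu=\Hom(\,\cdot\,,\Vnu)$ induces an equivalence of abelian categories
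\begin{equation}\label{eq:EA}
\widehat{SW}_\nu:\Dab^{op}\stackrel{\sim}{\longrightarrow}\hO_\nu .
\end{equation}
Here $\hO_\nu$ is a parabolic category $O$ of modules of degree $\nu$, taken modulo the polynomial modules. In \cite{EA2} the category $\hO_\nu$ receives a tensor product by transport along \eqref{eq:EA}.

Over a field of characteristic $p>0$, the categories $\Dkar\subset\Dab$ are defined for $\nu\in\bZ_p$. The first interpolates the Young modules. The second was constructed by Deligne using ultraproducts, and Harman showed that it depends only on $\nu$. Harman also asked for a Schur-Weyl duality in $p$-adic rank (\cite[Section 3.4]{Ha}).

In this paper we give such a duality, with no restriction on $p$ or $\nu$. We use the hyperalgebra of $\gl_\infty$ to define the category $O_\nu$, and obtain $\hO_\nu$ by dividing out the modules on which the opposite nilradical acts nilpotently. Over $\bC$ these are the categories of \cite{EA2}. Let $\cT_\nu\subset\Db(\hO_\nu)$ be the thick subcategory generated by the modules $F^{(1)}\otimes N$, where $F^{(1)}$ is the Frobenius twist of a polynomial representation of positive degree. In characteristic zero, put $\cT_\nu=0$.

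Our main result (Theorems \ref{thm:kar} and \ref{thm:main}) is that the Schur-Weyl functor gives a commutative diagram whose rows are equivalences of symmetric monoidal triangulated categories:
$$\begin{CD}
\Kb(\Dkar)^{op} @>{\sim}>> \Db(\hO_\nu)\\
@VVV @VVV\\
\Db(\Dab)^{op} @>{\sim}>> \Db(\hO_\nu)/\cT_\nu .
\end{CD}$$
The bottom row identifies $\Dab^{op}$ with the full subcategory of objects $C$ satisfying
$$\Hom(P,C[i])=0=\Hom(C,P[i])$$
for all $i<0$ and all finitely generated projective modules $P\in O_\nu$. The tensor product $\star$ on the right is defined by the formula
$$\Hom(M\star N,L)=\Hom(M\boxtimes N,L(V\otimes V)),$$
which makes no reference to the Deligne category.

We also determine how much of \eqref{eq:EA} remains true without complexes. Both sides of \eqref{eq:EA} are filtered by level; on the left, level at most $r$ means being a subquotient of a sum of permutation modules with at most $r$ boxes below the first row. Theorems \ref{thm:ab} and \ref{thm:nogo} say the following.
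\begin{itemize}
\item In characteristic zero, \eqref{eq:EA} is an equivalence, and it is monoidal for $\star$.
\item In characteristic $p$, the functor $\widehat{SW}_\nu$ is an anti-equivalence between the subcategories of level at most $r$ whenever $r<p$. For $r\geq p$ these subcategories are not anti-equivalent by any functor.
\item In characteristic $p$, an exact functor on $O_\nu$ whose composition with $SW_\nu$ is exact must be zero.
\end{itemize}
Thus the literal analogue of \eqref{eq:EA} is false in positive characteristic, whichever localization is chosen. The last statement also excludes the finite-rank dualities from which \eqref{eq:EA} is deduced in \cite{EA2}, so we work in infinite rank throughout.

The closest earlier work is that of Harman \cite{Ha} and of Ganapathy, Harman and Snowden \cite{GHS}. For $p\geq3$, the latter paper presents $\Dab$ as a Serre quotient of an interpolated highest weight category whose \emph{tilting} objects are the Young modules. It observes that Young modules do not surject onto every object of $\Dab$, and leaves the Ringel dual category for further study. Category $O$ lies on that dual side, where the Young modules are \emph{projective}. The use of tilting modules in Section \ref{sec:classical} is taken from \cite{Ha}, and for $p\geq3$ Proposition \ref{prop:acyclic}(a) can also be deduced from \cite{GHS}. See \cite{BG} for an analogous statement about finite groups.

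Proposition \ref{prop:functors} is a variant of results of Ryba \cite{Ry} and of Day and Kujawa \cite{DK}, which relate interpolated permutation modules to enveloping algebras. The product $\star$ is a version in degree $\nu$ of Krause's internal tensor product \cite{Kr}, whose relation to the Kronecker product was established in \cite{AR,KSS}. Our analysis of $\hO_\nu$ follows Nagpal's shift method \cite{Na}. Ganapathy \cite{Ga} proved a shift theorem and a semi-orthogonal decomposition for finitely presented equivariant modules over the divided power algebra, and these are the models for Proposition \ref{prop:shift} and Theorem \ref{thm:kar}. We prove the versions we need directly.

\subsection{Notation and structure of the paper}

We fix a field $k$ of characteristic $p\geq0$. A \emph{parameter} is an element of $k$ if $p=0$, and of $\bZ_p$ if $p>0$. In both cases an integer-valued polynomial can be evaluated at a parameter, with value in $k$. We fix a parameter $\nu$, and write $U=span(e_2,e_3,\dots)\subset V$ and $[s]=\{1,\dots,s\}$.

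We will use the following theorem of Miyachi (\cite[Theorem 3.2]{Mi}). If $\mathcal K$ is a Serre subcategory of an abelian category $\mathcal B$, then $\Db(\mathcal B/\mathcal K)$ is the Verdier quotient of $\Db(\mathcal B)$ by the complexes with cohomology in $\mathcal K$.

Sections \ref{sec:Del}--\ref{sec:O} introduce the categories involved. In Section \ref{sec:power} we define the Schur-Weyl functor and the product $\star$. Sections \ref{sec:loc} and \ref{sec:kar} study $\hO_\nu$ and establish the top row of the diagram. Section \ref{sec:classical} supplies what we need from classical Schur-Weyl duality. The abelian and derived dualities for $\Dab$ are proved in Sections \ref{sec:ab} and \ref{sec:main}.

\section{Deligne categories}\label{sec:Del}

\subsection{The Karoubian category}

The letters $\alpha,\beta$ denote finitely supported sequences of non-negative integers, indexed by $2,3,\dots$. Put $\alpha[\nu]=(\nu-|\alpha|,\alpha_2,\alpha_3,\dots)$.

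Let $X_n^\alpha\subset V^{\otimes n}$ be the weight space of weight $\alpha[n]$. It is the permutation module on the cosets of the Young subgroup $S_{\alpha[n]}$. Denote by $\cY_n\subset Rep(S_n)$ the category of summands of finite sums of these modules.

The space $\Hom_{S_n}(X_n^\beta,X_n^\alpha)$ has a basis indexed by double cosets, that is, by non-negative integer matrices with row sums $\alpha[n]$ and column sums $\beta[n]$. Forgetting the upper left entry identifies these bases for all $n\gg0$. In these bases, composition, tensor product, duality, induction and restriction are given by integer-valued polynomials in $n$ (\cite[Section 2.1]{Ha}; see also \cite{HS}).

Evaluating at $\nu$ and taking the additive Karoubian envelope gives a rigid symmetric monoidal category
$$\cP_\nu=\Dkar,$$
generated by self-dual objects $X^\alpha$. For $p=0$ it is the category of \cite{De}. An identity among the above operations which holds over $\bZ$ for all large $n$ also holds at $\nu$; we say that it holds \emph{by interpolation}. In particular, we have the following structures.
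\begin{itemize}
\item The unit object is $X^0$, and each $X^\alpha\otimes X^\beta$ is a finite direct sum of generators.
\item Induction gives functors $\circ:\cY_d\times\cP_{\nu-d}\to\cP_\nu$. For $d=1$ we obtain a functor $\Ind:\cP_{\nu-1}\to\cP_\nu$ with a two-sided adjoint $\Res$.
\item For a finite set $S$, the algebras of functions on the set of injections $S\to[n]$ interpolate to a self-dual algebra $\Delta_S\in\cP_\nu$. Writing $\Delta_s=\Delta_{[s]}$, we have $\Ind^s\Res^s\cong\Delta_s\otimes(\cdot)$.
\end{itemize}

For $s\geq1$, consider the Amitsur complex
$$\cA_s=\left(0\to\one\to\Delta_s\to\Delta_s^{\otimes2}\to\cdots\right),$$
whose differential is the alternating sum of the insertions of the unit. Since $\Delta_s$ is a unital algebra, $\Delta_s\otimes\cA_s$ is contractible. By duality, so is $\Delta_s\otimes\cA_s^*$.

\begin{lemma}\label{lem:amitsur}
The complex $\Hom(\one,\cA_s\otimes X)$ is exact for every $X\in\cP_\nu$.
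\end{lemma}

\begin{proof}
We may take $X=X^\alpha$. Let $Z_j$ be the set of $S_{\alpha[n]}$-orbits on $j$-tuples of injections $[s]\to[n]$; it is independent of $n\gg0$. The $j$-th term of the complex is the space of functions on $Z_j$. The differential is the alternating sum of the pullbacks along the maps $d_0,\dots,d_j:Z_{j+1}\to Z_j$ which omit one injection.

Define $c:Z_j\to Z_{j+1}$ by placing in front of a tuple an injection whose image lies in the block of size $n-|\alpha|$ and avoids the images of the other injections. This is well defined on orbits. We have $d_0c=\mathrm{id}$ and $d_{i+1}c=cd_i$, so pullback along $c$ is a contracting homotopy.
\end{proof}

\subsection{The abelian category}\label{ssec:ab}

We write $\cD_\nu=\Dab$. It is a rigid abelian symmetric monoidal category with objects of finite length and $\operatorname{End}(\one)=k$. Hence tensoring with a non-zero object is exact and faithful. It contains $\cP_\nu$ as a full monoidal subcategory, and each of its objects is a subquotient of an object of $\cP_\nu$.

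Let $\cP_\nu^{\leq r}$ consist of the summands of finite sums of the $X^\alpha$ with $|\alpha|\leq r$, and let $\cD_\nu^{\leq r}$ be the full subcategory of their subquotients. Define $\cY_n^{\leq r}\subset Rep(S_n)^{\leq r}$ in the same way.

For $p=0$, the category $\cD_\nu$ is the abelian envelope of \cite{De,CO}. It has enough projectives, and they lie in $\cP_\nu$ (see \cite{CO,EA1}). So every object is the cokernel of a morphism in $\cP_\nu$.

For $p>0$, one takes an ultraproduct of the categories $Rep_{\mathbb F_p}(S_n)$ along which $n$ tends to infinity and converges $p$-adically to $\nu$. The category $\cD_\nu$ is formed by the subquotients of sums of the $X^\alpha$, with scalars extended to $k$. We use it through Harman's periodicity theorem (\cite[Sections 2, 3]{Ha}), which is valid for every prime $p$:

\begin{quote}
Fix $r$. If $n$ is large enough and $p$-adically close enough to $\nu$, then the identification of bases is an equivalence $\cP_\nu^{\leq r}\cong\cY_n^{\leq r}$, and it extends to an equivalence $\cD_\nu^{\leq r}\cong Rep(S_n)^{\leq r}$.
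\end{quote}

Integer-valued polynomials are $p$-adically continuous. We may therefore also require that $n>2r$, and that $\cP_{\nu-d}^{\leq r-d}\cong\cY_{n-d}^{\leq r-d}$ for all $d\leq r$, compatibly with $\circ$. We then call $n$ \emph{adapted to $r$}. Using an adapted $n$ and the exactness of induction, we see that $(\cdot)\circ X$ takes exact sequences of $S_d$-modules with terms in $\cY_d$ to exact sequences in $\cD_\nu$.

\begin{lemma}\label{lem:simples}
Every simple object of $\cD_\nu$ is a quotient of an object of $\cP_\nu$, and a subobject of one.
\end{lemma}

\begin{proof}
By duality it suffices to prove the first claim, and we may assume $p>0$. Suppose the object lies in $\cD_\nu^{\leq r}$, and take $n$ adapted to $2r$. The object corresponds to a composition factor of some $X_n^\alpha$ with $|\alpha|\leq r$. Such a factor is a quotient of a Specht module $S^\lambda$ with $\lambda_1\geq n-r$ (\cite[Sections 11, 12]{Ja}). The polytabloid generating $S^\lambda$ is fixed by the permutations of the entries in the columns of length one, and there are at least $n-2r$ such columns. So the object is a quotient of $\Delta_{2r}$.
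\end{proof}

\section{\texorpdfstring{$\gl_\infty$}{gl} and its polynomial representations}\label{sec:pol}

\subsection{}

Let $\cU$ be the hyperalgebra of $\gl_\infty=\gl(V)$ over $k$. It is generated by the divided powers $E_{ij}^{(a)}$, $i\neq j$, and the elements $\binom{E_{ii}}{a}$. A vector has weight $(c_1,c_2,\dots)$ if each $\binom{E_{ii}}{a}$ acts on it by $\binom{c_i}{a}$.

Let $\Pol_d$ be the category of strict polynomial functors of degree $d$ and finite length (\cite{FS}). Evaluation on $V$ embeds it fully in the category of $\cU$-modules, with image closed under subquotients. The same holds for evaluation on $U$. We use the letter $F$ for a functor evaluated on $V$, and $W$ for a functor evaluated on $U$. For a composition $\gamma$, we write $\Gamma^\gamma$ and $\Lambda^\gamma$ for the corresponding tensor products of divided powers and of exterior powers.

We need the following classical facts (see \cite{Gr,Do,FS,Jn}).

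\begin{enumerate}
\item[(P1)] $\Pol_d$ is a highest weight category for the dominance order, with simple objects $L(\mu)$, $\mu\vdash d$. In particular it has finite global dimension. Its projective objects are the summands of sums of the $\Gamma^\gamma$. Its tilting objects are the summands of sums of the $\Lambda^\gamma$, and $\Lambda^{\mu'}$ has highest weight $\mu$. If $p=0$ or $d<p$, every object is a summand of a sum of copies of the $d$-th tensor power.

\item[(P2)] The Schur functor $f=\Hom(V^{\otimes d},\,\cdot\,):\Pol_d\to Rep(S_d)$ is a Serre quotient functor, and it takes tensor products to induction products. The functor $\cG_d(A)=(A\otimes V^{\otimes d})^{S_d}$ is an equivalence from $\cY_d$ to the projective objects of $\Pol_d$, and $f\cG_d\cong\mathrm{id}$.

\item[(P3)] Let $p>0$, and write $\mu=\mu^0+p\mu^1$ with $\mu^0$ a $p$-restricted partition. Then $L(\mu)\cong L(\mu^1)^{(1)}\otimes L(\mu^0)$, and $f(L(\mu))=0$ if and only if $\mu^1\neq0$. All Frobenius twists of positive degree are killed by $f$.

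\item[(P4)] Let $\Sigma W$ be the part of $W(U\oplus ke_*)$ of weight one in $e_*$. The functor $\Sigma$ is a two-sided adjoint of $U\otimes(\cdot)$; this is a case of the adjunction between direct sum and diagonal. The counit $\Sigma(U\otimes W)\to W$ extracts the coefficient of $e_*$ in the first factor.
\end{enumerate}

\section{Parabolic category \texorpdfstring{$O$}{O}}\label{sec:O}

\subsection{Definitions}

Let $\fp\subset\gl_\infty$ be the stabilizer of the line $ke_1$, and let $\cU(\fp)$ be its hyperalgebra. Put $\fu=span(E_{i1}\mid i\geq2)\cong U$. The hyperalgebra of $\fu$ is the divided power algebra $R=\Gamma(U)$, and $\cU=R\otimes\cU(\fp)$ by the PBW theorem.

\begin{definition}
The category $\tO_\nu$ consists of the $\cU$-modules $M=\bigoplus_\alpha M_\alpha$, with $M_\alpha$ of weight $\alpha[\nu]$, such that each
$$M_j=\bigoplus_{|\alpha|=j}M_\alpha$$
is a union of polynomial representations of $GL(U)$ of degree $j$. We call $j$ the \emph{depth}.

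The category $O_\nu$ is the Serre subcategory of $\tO_\nu$ generated by the finitely generated modules. A module $T\in O_\nu$ is \emph{torsion} if $(\fu)^sT=0$ for some $s$. We denote the quotient by the torsion modules by $\hat\pi:O_\nu\to\hO_\nu$.
\end{definition}

\begin{remark}
Let $k=\bC$. The finitely generated modules form the category $O^{\fp_\infty}_{\nu,\bC^\infty}$ of \cite{EA2}. They have finite length, so this category equals $O_\nu$. Since $R$ is now generated by $\fu$, a torsion module has bounded depth. Its set of weights is then stable under permutations, so the module is polynomial. The converse is clear. Hence $\hO_\nu$ is the localization used in \cite{EA2}.
\end{remark}

\subsection{Verma modules}

For a parameter $c$, let $k_c$ be the one-dimensional $\cU(\fp)$-module of weight $(c,0,0,\dots)$. If $E$ is a $\cU(\fp)$-module whose weights are compositions of $d$, put
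$$\sM_\nu(E)=\cU\otimes_{\cU(\fp)}(k_{\nu-d}\otimes E)\cong R\otimes E .$$
This is exact in $E$. The definition and the tensor identity for Hopf algebras give
\begin{equation}\label{eq:tensor}
\sM_\nu(k_e\otimes E)=\sM_\nu(E),\qquad F\otimes\sM_{\nu-e}(E)\cong\sM_\nu(F\otimes E)\quad(F\in\Pol_e).
\end{equation}

We regard $U$ as the $\fp$-module $V/ke_1$. For $W\in\Pol_d$, we call $\sM_\nu(W)$ a \emph{Verma module of depth $d$}. When $E$ is a polynomial representation of $GL(U)$ of finite length, its filtration by depth gives a filtration of $\sM_\nu(E)$ by the Verma modules $\sM_\nu(E_j)$, with the smallest depth at the bottom.

For $M\in\tO_\nu$, put $\overline M=M/R_+M$. We call $M$ \emph{free} if it is free as a graded $R$-module and $\overline M$ has finite length over $GL(U)$. Free modules are closed under extensions and under kernels of surjections, and $M\mapsto\overline M$ is exact on them.

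\begin{lemma}\label{lem:free}
Let $M$ be free, and let $d$ be the largest depth in $\overline M$. Then $M$ has a finite filtration by Verma modules, with top quotient $\sM_\nu(\overline M_d)$.
\end{lemma}

\begin{proof}
The subspace $M_{<d}$ is stable under $\cU(\fp)$, so $M'=R\cdot M_{<d}$ is a submodule. A homogeneous $R$-basis of $M$ shows that $M'$ is free, and that $M/M'$ is freely generated over $R$ by its component of lowest depth, which is $\overline M_d$. Hence $M/M'\cong\sM_\nu(\overline M_d)$. Now use induction on $d$.
\end{proof}

\subsection{Projective modules}

Put $P_\beta=\sM_\nu(\Gamma^\beta V)$. It contains the vector $x_\beta=e_2^{\otimes\beta_2}\otimes e_3^{\otimes\beta_3}\otimes\cdots$, of weight $\beta[\nu]$.

\begin{proposition}\label{prop:proj}
For $M\in\tO_\nu$, evaluation at $x_\beta$ is an isomorphism $\Hom(P_\beta,M)\to M_\beta$.
\end{proposition}

\begin{proof}
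Let $d=|\beta|$ and $E=k_{d-\nu}\otimes M_{\leq d}$. Then $\Hom(P_\beta,M)=\Hom_{\cU(\fp)}(\Gamma^\beta V,E)$. Choose $N$ with $\beta$ supported in $[N]$, and let $E^N$ be the sum of the weight spaces of $E$ supported in $[N]$. Put $\fp_N=\fp\cap\gl_N$, viewed as an associative algebra.

The hyperalgebra action on $E^N$ integrates to the group $\fp_N^\times$. Indeed, it does so on the Levi subgroup by assumption, and divided power monomials of degree greater than $d$ in the nilradical act by zero. In the factorization
$$\begin{pmatrix}a&b\\0&g\end{pmatrix}=\begin{pmatrix}1&0\\0&g\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}a&0\\0&1\end{pmatrix}$$
the factors act polynomially in $g$, $b$ and $a$ respectively; the last one acts in depth $j\leq d$ by $a^{d-j}$. Scalar matrices act by their $d$-th power. So $E^N$ is a polynomial representation of degree $d$, that is, a module over the algebra $\Gamma^d(\fp_N)$.

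Let $1_\beta\in\Gamma^d(\fp_N)$ be the idempotent of the weight $(0,\beta)$. For $j\geq2$ we have $\fp_NE_{jj}\cong k^N$, so
$$\Gamma^d(\fp_N)1_\beta=\bigotimes_{j\geq2}\Gamma^{\beta_j}(\fp_NE_{jj})\cong\Gamma^\beta k^N,$$
with $1_\beta$ corresponding to $x_\beta$. Thus every vector of $M_\beta$ is the image of $x_\beta$ under a unique equivariant map $\Gamma^\beta k^N\to E^N$. By uniqueness, these maps are compatible as $N$ grows.
\end{proof}

The $P_\beta$ are therefore compact projective generators of $\tO_\nu$. In particular, if $M$ is finitely generated, then every $M_j$ has finite length over $GL(U)$.

\section{Tensor powers of a unital vector space and the Schur-Weyl functor}\label{sec:power}

\subsection{The Schur-Weyl functor}

On a weight space of $V^{\otimes n}$, each $E_{ij}^{(a)}$ acts by zero or by a double coset basis element. By interpolation, $\cU$ acts on the $Ind$-object
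$$\Vnu=\bigoplus_\alpha X^\alpha ,$$
and $X^\alpha$ has weight $\alpha[\nu]$. Over $\bC$ this is the complex tensor power of \cite{EA2}.

\begin{definition}
For $Y\in\cD_\nu$, put $SW_\nu(Y)=\Hom(Y,\Vnu)$.
\end{definition}

Duality is a monoidal anti-equivalence of $\cP_\nu$ and of $\cD_\nu$, and it preserves their filtrations. We may thus state all results in terms of the covariant functor
$$\cG(Y)=SW_\nu(Y^*)=\Hom(\one,Y\otimes\Vnu)=\bigoplus_\alpha\Hom(X^\alpha,Y).$$

\begin{lemma}\label{lem:G}
\mbox{}
\begin{enumerate}
\item[(a)] $\cG(A\circ X)\cong\cG_d(A)\otimes\cG(X)$, naturally in $A\in\cY_d$ and $X\in\cP_{\nu-d}$.
\item[(b)] $\cG(X^\beta)\cong P_\beta$, with $\mathrm{id}_{X^\beta}$ corresponding to $x_\beta$.
\item[(c)] $\cG(\Delta_S)\cong\sM_\nu(V^{\otimes S})$. The pullback $\Delta_S\to\Delta_{S\sqcup\{i\}}$ corresponds to the insertion of $e_1$ in position $i$.
\end{enumerate}
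\end{lemma}

\begin{proof}
For symmetric groups, (a) is Frobenius reciprocity. On permutation modules the isomorphism is a bijection of bases which is independent of $n\gg0$, so (a) holds by interpolation.

The module $\cG(\one)$ interpolates $\Gamma^nV$. It has one basis vector $v_\alpha$ in each weight, and $v_\alpha=\prod_iE_{i1}^{(\alpha_i)}v_0$. Hence $\cG(\one)\cong\sM_\nu(k)$. By (a) and \eqref{eq:tensor}, we get $\cG(A\circ\one)\cong\sM_\nu(\cG_d(A))$. Here a generator $w\in\cG_d(A)$ interpolates the vector $e_1^{\otimes(n-d)}\otimes w$. Taking for $A$ the permutation module of $\beta$, or the regular representation, gives (b) and (c).
\end{proof}

\begin{proposition}\label{prop:functors}
Evaluation on $\Vnu$ is an equivalence from the category of linear functors $\cP_\nu\to Vect_k$ to $\tO_\nu$. In particular, $\cG$ identifies $\cP_\nu$ with the category of finitely generated projective modules in $\tO_\nu$.
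\end{proposition}

\begin{proof}
Evaluation is exact and preserves direct sums. It takes the compact projective generators $\Hom(X^\beta,\,\cdot\,)$ to the compact projective generators $P_\beta$. By the Yoneda lemma, Lemma \ref{lem:G}(b) and Proposition \ref{prop:proj}, it is bijective on morphisms out of these generators. So it is an equivalence.
\end{proof}

From now on we regard modules as functors on $\cP_\nu$ when convenient.

The functor $\cG$ is left exact, and objects of $\cD_\nu$ have finite length. So Lemma \ref{lem:simples} shows that $\cG(\cD_\nu)\subset O_\nu$. We put $\hG=\hat\pi\cG$ and $\widehat{SW}_\nu=\hat\pi SW_\nu$.

For $F\in\Pol_e$, the exact functor $F\otimes(\cdot)$ preserves finitely generated modules, by (P1) and \eqref{eq:tensor}. It preserves torsion modules, since $\fu$ acts nilpotently on $F$. It therefore gives exact functors $O_{\nu-e}\to O_\nu$ and $\hO_{\nu-e}\to\hO_\nu$.

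\subsection{The tensor product}

Let $V'$ be a vector space with a countable basis containing a distinguished vector. Relabelling bases turns $L\in\tO_\nu$ into a module $L(V')$ over the hyperalgebra of $\gl(V')$.

Take $V'=V\otimes V$, with distinguished vector $e_1\otimes e_1$. Then $\cU\otimes\cU$ acts on $L(V\otimes V)$. The element $E_{ij}^{(a)}$ of the first factor acts as the $a$-th divided power of $\sum_lE_{(i,l),(j,l)}$, and similarly for the second factor. Only finitely many terms act non-trivially on a given vector.

\begin{proposition}\label{prop:star}
The category $\tO_\nu$ has a right exact symmetric monoidal structure $\star$ with
$$\Hom_{\cU}(M\star N,L)=\Hom_{\cU\otimes\cU}(M\boxtimes N,L(V\otimes V)).$$
The functor $\cG$ is lax symmetric monoidal on $\cD_\nu$, and symmetric monoidal on $\cP_\nu$. For $X\in\cP_\nu$ we have $\cG(X)\star M\cong M(X\otimes\,\cdot\,)$, which is exact in $M$.
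\end{proposition}

\begin{proof}
By interpolation, $(V\otimes V)^{\underline{\otimes}\nu}\cong\Vnu\otimes\Vnu$, and the operators above correspond to the action of $\cU\otimes\cU$ on the right-hand side. Apply Proposition \ref{prop:functors} in each variable. The right-hand side of the required formula becomes the space of natural maps $M(X)\otimes N(X')\to L(X\otimes X')$. It is represented by the Day convolution of $M$ and $N$.

Day convolution is right exact and symmetric monoidal, and makes the Yoneda embedding monoidal. The lax structure on $\cG$ is given by tensoring morphisms. The last formula holds for representable $M$ by rigidity, and hence for all $M$.
\end{proof}

\section{The localization \texorpdfstring{$\hO_\nu$}{of category O}}\label{sec:loc}

\subsection{Shift functors}

Define an exact functor $\Sigma:\tO_\nu\to\tO_{\nu-1}$ by letting $\Sigma M$ be the part of $M(V\oplus ke_*)$ of weight one in $e_*$. In the notation of (P4), we have $(\Sigma M)_j=\Sigma(M_{j+1})$.

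Under Proposition \ref{prop:functors}, the functor $\Sigma$ is precomposition with $\Ind$, and $V\otimes(\cdot)$ is precomposition with $\Res$. So they are two-sided adjoints, and both preserve finitely generated projective modules and the subcategories $O$. Put
$$\Theta_sM=V^{\otimes s}\otimes\Sigma^sM\cong\cG(\Delta_s)\star M .$$
This is an exact self-adjoint functor.

Write $e_{*1},\dots,e_{*s}$ for the new basis vectors used in $\Sigma^s$, and $e_J=\prod_{i\in J}e_{*i}$. As an equivariant $R$-module,
\begin{equation}\label{eq:leibniz}
\Sigma^s\sM_\nu(W)\cong\bigoplus_{J\subset[s]}e_JR\otimes\Sigma^{s-|J|}W .
\end{equation}
By Lemma \ref{lem:free}, it follows that $\Sigma$ preserves free modules. If $W\in\Pol_d$, then $\overline{\Sigma^s\sM_\nu(W)}$ consists of $W$ in depth $d$ and of terms of smaller depth.

\begin{lemma}\label{lem:key}
Let $W\in\Pol_d$, and let $K\subset\sM_\nu(W)$ be a non-zero submodule. For all large $s$, the map $(\Sigma^sK)_d\to\bigl(\overline{\Sigma^s\sM_\nu(W)}\bigr)_d=W$ is non-zero.
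\end{lemma}

\begin{proof}
A non-zero element of $R\otimes W$ is not killed by $e_i\in R$ when $i$ is large. So $K_{d+s}\neq0$ for all large $s$. The map in question extracts the coefficient of $e_{*1}\cdots e_{*s}$. By (P4), it is adjoint to the inclusion
$$K_{d+s}\subset\Gamma^sU\otimes W\subset U^{\otimes s}\otimes W,$$
which is non-zero.
\end{proof}

\begin{proposition}\label{prop:shift}
For every $M\in O_\nu$, the module $\Sigma^sM$ is free for all large $s$.
\end{proposition}

\begin{proof}
The property passes to extensions and to kernels of surjections. Every object of $O_\nu$ is a finite extension of submodules of finitely generated modules. So we may assume that $M$ is finitely generated, and thus that $M=R\cdot M_{\leq d}$ for some $d$. We use induction on $d$, for all $\nu$ at once, beginning with $d=-1$.

A composition series of the $\cU(\fp)$-module $M_{\leq d}$ filters $M$ by quotients of Verma modules $\sM_\nu(W)$, with $W$ simple of degree at most $d$. It is therefore enough to treat $M=\sM_\nu(W)/K$ with $W\in\Pol_d$ simple.

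If $K=0$, then $M$ is free. Otherwise the map of Lemma \ref{lem:key} is surjective for large $s$, so $\overline{\Sigma^sM}$ lies in depths less than $d$. By the graded Nakayama lemma, the induction hypothesis applies to $\Sigma^sM$.
\end{proof}

\begin{corollary}\label{cor:torsion}
A module $M\in O_\nu$ is torsion if and only if $\Sigma^sM=0$ for some $s$. The product $\star$ induces a right exact symmetric monoidal structure on $\hO_\nu$.
\end{corollary}

\begin{proof}
The action map $U^{\otimes s}\otimes M_j\to M_{j+s}$ is adjoint to a map $M_j\to(\Sigma^sM)_j$, so it vanishes if $\Sigma^sM=0$. Conversely, shifts of a torsion module are torsion, and a free torsion module is zero.

Let $\mathcal Q$ be the quotient of $\tO_\nu$ by the modules killed by some $\Theta_s$. It contains $\hO_\nu$ as a full subcategory. A morphism becomes invertible in $\mathcal Q$ exactly when some $\Theta_s$ makes it invertible. Since $\Theta_s(M\star N)\cong(\Theta_sM)\star N$, the product descends to $\mathcal Q$.

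Let $M\in O_\nu$. The cokernel of the counit $\Theta_sM\to M$ is killed by $\Sigma^s$, and $\Theta_sM$ is finitely generated for large $s$. So $M$ is isomorphic in $\mathcal Q$ to a finitely generated module. Finitely generated modules are closed under $\star$.
\end{proof}

\subsection{The level filtration}

Let $M\in O_\nu$, and choose $s$ such that $\Sigma^sM$ is free. The \emph{level} of $M$ is the largest depth in $\overline{\Sigma^sM}$; it is $-1$ if $M$ is torsion. If the level is at most $d$, let $m_d(M)$ be the length of $(\overline{\Sigma^sM})_d$.

By Lemma \ref{lem:free} and \eqref{eq:leibniz}, these numbers do not depend on $s$. After a large shift, all three terms of a short exact sequence are free. Hence the modules of level at most $d$ form a Serre subcategory, on which $m_d$ is additive. We denote its image in $\hO_\nu$ by $\hO_\nu^{\leq d}$.

By Lemma \ref{lem:key}, a non-zero submodule of a Verma module of depth $d$ has level exactly $d$.

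\begin{lemma}\label{lem:approx}
Let $M\in O_\nu$ have level $d\geq0$. There is a morphism from $M$ to a Verma module of depth $d$ whose kernel and cokernel have level less than $d$.
\end{lemma}

\begin{proof}
For large $s$, Lemma \ref{lem:free} gives a surjection $q:\Sigma^sM\to\sM_{\nu-s}(W)$, where $W\in\Pol_d$ has length $m_d(M)$. Consider the adjoint map
$$\phi:M\longrightarrow V^{\otimes s}\otimes\sM_{\nu-s}(W)\cong\sM_\nu(V^{\otimes s}\otimes W).$$
The target contains $\sM_\nu(e_1^{\otimes s}\otimes W)=\sM_\nu(W)$, and the quotient is filtered by Verma modules of depth greater than $d$. A module of level $d$ has no non-zero maps to these. So $\phi$ takes values in $\sM_\nu(W)$.

The map $q$ factors through $\Sigma^s\phi$, so $\Sigma^s(\im\phi)$ surjects onto $\sM_{\nu-s}(W)$. Thus $m_d(\im\phi)$ is at least the length of $W$, which equals both $m_d(M)$ and $m_d(\sM_\nu(W))$. By additivity, $m_d$ vanishes on the kernel and cokernel of $\phi:M\to\sM_\nu(W)$.
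\end{proof}

\section{\texorpdfstring{$\Dkar$ and the derived category of $\hO_\nu$}{The Karoubian category and the derived category}}\label{sec:kar}

\subsection{}

We first show that localization does not change the morphisms between complexes of projective modules.

\begin{lemma}\label{lem:orth}
If $T\in O_\nu$ is torsion and $X\in\cP_\nu$, then $\Hom_{\Db(O_\nu)}(T,\cG(X)[i])=0$ for all $i$.
\end{lemma}

\begin{proof}
Choose $s\geq1$ with $\Theta_sT=0$. Since $\Theta_s$ is exact and self-adjoint, $\Hom(T,\Theta_sN[i])=0$ for all $N\in O_\nu$ and all $i$.

Lemma \ref{lem:amitsur}, applied to the objects $X\otimes X^\alpha$, shows that $\cG(\cA_s\otimes X)$ is exact. This complex breaks into short exact sequences
$$0\to K^j\to\Theta_s^{j+1}\cG(X)\to K^{j+1}\to0,\qquad K^0=\cG(X).$$
Therefore $\Hom(T,K^0[i])\cong\Hom(T,K^j[i-j])$ for all $j\geq0$, and this is zero for $j>i$.
\end{proof}

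\begin{theorem}\label{thm:kar}
For every field $k$ and parameter $\nu$, the functor
$$\hG:\Kb(\cP_\nu)\longrightarrow\Db(\hO_\nu)$$
is an equivalence. It identifies $\Kb(\cP_\nu^{\leq r})$ with the complexes whose cohomology lies in $\hO_\nu^{\leq r}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:functors}, the functor $\Kb(\cP_\nu)\to\Db(O_\nu)$ is fully faithful. By Lemma \ref{lem:orth}, its image is right orthogonal to the complexes with torsion cohomology. It thus remains fully faithful after we divide by these complexes, and the quotient is $\Db(\hO_\nu)$.

Let $\mathcal E$ be the essential image of $\Kb(\cP_\nu^{\leq r})$. The category $\cP_\nu^{\leq r}$ is equivalent to the category of finitely generated projective modules over a finite-dimensional algebra. So $\Kb(\cP_\nu^{\leq r})$ is Karoubian, and $\mathcal E$ is thick. Since $P_\beta$ has level $|\beta|$, the objects of $\mathcal E$ have cohomology of level at most $r$.

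Conversely, let $0\leq d\leq r$, and suppose that $\mathcal E$ contains all modules of level less than $d$. For $|\beta|=d$, the kernel of the surjection $P_\beta\to\sM_\nu(\Gamma^\beta U)$ has level less than $d$. Hence $\sM_\nu(\Gamma^\beta U)\in\mathcal E$. By (P1), every Verma module of depth $d$ lies in $\mathcal E$. By Lemma \ref{lem:approx}, so does every module of level $d$. Induction on $d$ completes the proof.
\end{proof}

Every object of $\Db(\hO_\nu)$ is thus represented by a bounded complex of finitely generated projective objects of $O_\nu$, uniquely up to homotopy. We make $\Db(\hO_\nu)$ symmetric monoidal by applying $\star$ to these complexes. The equivalence of the theorem is then monoidal, by Proposition \ref{prop:star}.

Composing its inverse with the canonical functor, we obtain a monoidal triangulated functor
$$\Psi:\Db(\hO_\nu)\stackrel{\sim}{\longrightarrow}\Kb(\cP_\nu)\longrightarrow\Db(\cD_\nu).$$
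The functors $\cG(X)\star(\cdot)$ are exact on $\hO_\nu$. Hence, naturally in $X\in\cP_\nu$ and $M\in\hO_\nu$,
\begin{equation}\label{eq:Psi}
\Psi(\cG(X)\star M)\cong X\otimes\Psi(M).
\end{equation}

\section{Classical Schur-Weyl duality and acyclic complexes}\label{sec:classical}

In this section $p>0$.

\subsection{Symmetric groups}

Let $\Pol_n^{\leq r}$ be the Serre subcategory of $\Pol_n$ generated by the $L(\mu)$ such that $\mu$ has at least $n-r$ rows. These partitions form an ideal in the dominance order, so $\Pol_n^{\leq r}$ is a highest weight category. By (P1), its tilting objects are the summands of sums of the $\Lambda^{\alpha[n]}$ with $|\alpha|\leq r$.

Put $f'=\mathrm{sgn}\otimes f$. This functor also takes tensor products to induction products, and $f'(\Lambda^{\alpha[n]})\cong X_n^\alpha$.

\begin{lemma}\label{lem:tilt}
The functor $f'$ identifies the tilting objects of $\Pol_n^{\leq r}$ with $\cY_n^{\leq r}$, and thereby gives an equivalence $\Db(\Pol_n^{\leq r})\cong\Kb(\cY_n^{\leq r})$. Moreover, $f':\Pol_n^{\leq r}\to Rep(S_n)^{\leq r}$ is a Serre quotient functor.
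\end{lemma}

\begin{proof}
The map $\Hom(\Lambda^{\alpha[n]},\Lambda^{\beta[n]})\to\Hom(X_n^\alpha,X_n^\beta)$ is injective, because $\Lambda^{\alpha[n]}$ is a quotient of $V^{\otimes n}$. The dimension of its source is determined by the characters of the two tilting modules, and the dimension of its target is a number of double cosets. So both dimensions are the same as in characteristic zero, where $f'$ is an equivalence. Hence the map is bijective, also when $p=2$.

The bounded derived category of a highest weight category is the bounded homotopy category of its tilting objects. This gives the second claim, and shows that every object of $\Pol_n^{\leq r}$ is a subquotient of a tilting object.

Morphisms in a Serre quotient are computed from subobjects and quotients of the objects involved. Hence $\Pol_n^{\leq r}/(\ker f'\cap\Pol_n^{\leq r})$ embeds fully in $Rep(S_n)$, with image closed under subquotients. By the previous paragraph, the image is $Rep(S_n)^{\leq r}$.
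\end{proof}

\subsection{The Deligne category}

Let $\Ac\subset\Kb(\cP_\nu)$ be the subcategory of complexes which are acyclic in $\cD_\nu$.

\begin{proposition}\label{prop:acyclic}
\mbox{}
\begin{enumerate}
\item[(a)] The functor $\Kb(\cP_\nu)/\Ac\to\Db(\cD_\nu)$ is an equivalence. Every object of $\cD_\nu^{\leq r}$ is the cohomology of a bounded complex in $\cP_\nu^{\leq r}$.
\item[(b)] As a thick subcategory, $\Ac$ is generated by the complexes $A\circ X$, where $A\in\Kb(\cY_d)$ is acyclic, $X\in\cP_{\nu-d}$ and $d\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $n$ adapted to $r$. By Lemma \ref{lem:tilt}, the functor $\Kb(\cP_\nu^{\leq r})\to\Db(\cD_\nu^{\leq r})$ is identified with
$$f':\Db(\Pol_n^{\leq r})\longrightarrow\Db(Rep(S_n)^{\leq r}).$$
By Miyachi's theorem it is a Verdier quotient functor. Its kernel is generated by the $L(\mu)\in\Pol_n^{\leq r}$ with $\mu^1\neq0$. Any finite diagram of bounded complexes in $\cP_\nu$ or $\cD_\nu$ lies in some step of the filtration, so (a) follows by taking the union over $r$.

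The complexes in (b) are acyclic by Subsection \ref{ssec:ab}. Conversely, take $L(\mu)$ as above and put $d=p|\mu^1|$. As $n>2r$, the last non-zero part of $\mu$ is $1$. So $\mu^0$ has as many rows as $\mu$, that is, at least $(n-d)-(r-d)$. It follows that $d\leq r$ and $L(\mu^0)\in\Pol_{n-d}^{\leq r-d}$.

Represent $L(\mu^1)^{(1)}$ by a bounded complex $T'$ of tilting objects of $\Pol_d$, and $L(\mu^0)$ by a bounded complex $T''$ of tilting objects of $\Pol_{n-d}^{\leq r-d}$. By (P3), the complex $T'\otimes T''$ represents $L(\mu)$. Its terms are tilting objects of $\Pol_n^{\leq r}$. Thus $L(\mu)$ corresponds to $f'(T')\circ f'(T'')$, and $A=f'(T')$ is acyclic.

Since $n$ is adapted to $r$, the corresponding complex in $\cP_\nu$ is $A\circ C$ for a bounded complex $C$ in $\cP_{\nu-d}$. It is an iterated extension of shifts of the complexes $A\circ C^i$.
\end{proof}

\section{Schur-Weyl duality for abelian categories}\label{sec:ab}

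\subsection{Levels below the characteristic}

The chessboard complex of size $m\times s$ is the simplicial complex whose faces are the injections from subsets of $[m]$ to $[s]$. If $s\geq2m-1$, it is $(m-2)$-connected (\cite[Theorem 1.1]{BLVZ}). Its augmented cochain complex is then exact except in the top degree.

\begin{lemma}\label{lem:locproj}
Let $M\in O_\nu$. If $p>0$, assume that $M$ has level less than $p$. Then $\Theta_sM$ is finitely generated and projective for all large $s$.
\end{lemma}

\begin{proof}
By adjunction, $\Sigma^sM$ is a summand of $\Sigma^s\Theta_sM$. So $\Theta_sM$ is finitely generated projective if and only if $\Sigma^sM$ is. Consequently it suffices to find one $s$, and the conclusion may be checked after a shift. It also passes to summands and extensions. By Proposition \ref{prop:shift}, Lemma \ref{lem:free} and (P1), we are reduced to $M=\sM_\nu(U^{\otimes d})$.

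Let $C=\bigoplus_{S\subset[d]}\Delta_S$ be the complex with $\Delta_S$ in degree $|S|$, whose differential is the signed sum of the pullbacks. By Lemma \ref{lem:G}(c), we have $H^d(\cG(C))\cong M$.

Sorting pairs of injections according to their coincidences gives
$$\Delta_s\otimes\Delta_S=\bigoplus_{(S',g)}\Delta_{[s]\sqcup S'},$$
where $S'\subset S$ and $g:S\setminus S'\to[s]$ is an injection. The differential of $\Delta_s\otimes C$ either adds an element to $S'$ or extends $g$. So $|S'|$ defines a termwise split filtration. The piece of the associated graded complex belonging to $S'$ is, up to signs and a shift, the tensor product of $\Delta_{[s]\sqcup S'}$ with the augmented cochain complex of the chessboard complex of size $(d-|S'|)\times s$.

For $s\geq2d$, each piece is therefore homotopy equivalent to an object of $\cP_\nu$ placed in degree $d$. Extensions of such complexes split in $\Kb(\cP_\nu)$, so $\Delta_s\otimes C$ has the same form. Hence $\Theta_sM\cong H^d(\cG(\Delta_s\otimes C))$ lies in $\cG(\cP_\nu)$.
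\end{proof}

\begin{theorem}\label{thm:ab}
\mbox{}
\begin{enumerate}
\item[(a)] If $p=0$, then $\hG:(\cD_\nu,\otimes)\to(\hO_\nu,\star)$ is an equivalence of abelian symmetric monoidal categories.
\item[(b)] If $0\leq r<p$, then $\hG$ restricts to an equivalence $\cD_\nu^{\leq r}\to\hO_\nu^{\leq r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat both cases together, putting $r=\infty$ when $p=0$. Let $M$ have level at most $r$, and choose $s\geq1$ as in Lemma \ref{lem:locproj}. By \eqref{eq:Psi}, the complex $\Delta_s\otimes\Psi(M)$ is isomorphic to an object of $\cP_\nu$. Tensoring with $\Delta_s$ is exact and faithful, so $\Psi(M)\in\cD_\nu$. By Theorem \ref{thm:kar}, we obtain an exact functor
$$\Psi:\hO_\nu^{\leq r}\longrightarrow\cD_\nu^{\leq r}.$$
Every object of the target is the cohomology of a complex in $\cP_\nu^{\leq r}$, by Proposition \ref{prop:acyclic}(a) if $p>0$ and by Subsection \ref{ssec:ab} if $p=0$. So this functor is essentially surjective.

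The complexes $\cA_s$ and $\cA_s^*$ give sequences
$$0\to M\to\Theta_sM\to\Theta_s^2M,\qquad \Theta_s^2M\to\Theta_sM\to M\to0 .$$
They become exact after applying $\Theta_s$, so they are exact in $\hO_\nu$. By \eqref{eq:Psi}, their images under $\Psi$ become exact after tensoring with $\Delta_s$, so they are exact in $\cD_\nu$. Thus every object has a presentation and a copresentation by objects of $\hG(\cP_\nu)$, and $\Psi$ preserves both. By Theorem \ref{thm:kar}, the functor $\Psi$ is fully faithful on $\hG(\cP_\nu)$. Computing $\Hom(M,N)$ from the presentation of $M$ and the copresentation of $N$, we see that it is fully faithful on $\hO_\nu^{\leq r}$.

The maps $M_\beta=\Hom(P_\beta,M)\to\Hom(X^\beta,\Psi M)$ define a natural morphism $M\to\cG(\Psi M)$. It is invertible for modules in $\cG(\cP_\nu)$. By the copresentation and the left exactness of $\hG$, it is invertible in $\hO_\nu$ for every $M$ of level at most $r$. So $\hG$ is inverse to $\Psi$.

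Finally, let $p=0$. Both sides of the morphism $\hG(Y)\star\hG(Y')\to\hG(Y\otimes Y')$ are right exact in each variable, and the morphism is invertible for $Y,Y'\in\cP_\nu$. Every object has a presentation in $\cP_\nu$, so it is always invertible.
\end{proof}

\subsection{The obstruction in level \texorpdfstring{$p$}{p}}

We now show that the range in Theorem \ref{thm:ab} cannot be enlarged, and that no other localization avoids the difficulty.

\begin{theorem}\label{thm:nogo}
Let $p>0$ and $\nu\in\bZ_p$.
\begin{enumerate}
\item[(a)] For $r\geq p$, the categories $\cD_\nu^{\leq r}$ and $\hO_\nu^{\leq r}$ are neither equivalent nor anti-equivalent.
\item[(b)] Let $\Phi$ be an exact functor from $O_\nu$ to an abelian category. If $\Phi\circ SW_\nu$ is exact on $\cD_\nu$, then $\Phi=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Take $n$ adapted to $r$. By Theorem \ref{thm:kar} and Lemma \ref{lem:tilt}, the Grothendieck group of $\hO_\nu^{\leq r}$ is that of $\Pol_n^{\leq r}$. Its rank is the number of partitions of $n$ with at least $n-r$ rows. The rank for $\cD_\nu^{\leq r}$ is the number of $p$-restricted partitions among them. This number is smaller, since $(p+1,1^{n-p-1})$ is not $p$-restricted.

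(b) The augmentation $kS_p\to k$ gives an epimorphism $kS_p\circ X^\beta\to k\circ X^\beta$ in $\cD_\nu$, where $X^\beta\in\cP_{\nu-p}$. The functor $\cG_p$ takes the augmentation to the symmetrization map $V^{\otimes p}\to\Gamma^pV$, whose cokernel is $V^{(1)}$. By Lemma \ref{lem:G} and \eqref{eq:tensor}, the functor $\cG$ takes our epimorphism to a map with cokernel
$$V^{(1)}\otimes\sM_{\nu-p}(\Gamma^\beta V)\cong\sM_\nu(V^{(1)}\otimes\Gamma^\beta V).$$
By hypothesis, $\Phi$ kills this module.

The vector $e_1^{(1)}$ spans a $\cU(\fp)$-submodule $k_p\subset V^{(1)}$. So the cokernel contains $\sM_\nu(k_p\otimes\Gamma^\beta V)=P_\beta$, and $\Phi(P_\beta)=0$. The $P_\beta$ generate $O_\nu$ as a Serre subcategory, so $\Phi=0$.
\end{proof}

\begin{remark}
The Schur-Weyl functor for $k^N$ is obtained from $SW_\nu$ by keeping the weight spaces supported in $[N]$, which is an exact operation. By (b), no localization in finite rank makes that functor exact and non-zero.
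\end{remark}

\section{Derived Schur-Weyl duality for \texorpdfstring{$\Dab$ and $\gl_\infty$}{the abelian Deligne category}}\label{sec:main}

\subsection{}

For $p>0$, let $\cT_\nu$ be the thick subcategory of $\Db(\hO_\nu)$ generated by the modules
$$F^{(1)}\otimes N,\qquad F\in\Pol_e,\quad e\geq1,\quad N\in O_{\nu-pe}.$$
For $p=0$, let $\cT_\nu=0$.

\begin{theorem}\label{thm:main}
Let $k$ be any field and $\nu$ any parameter. Then $\cT_\nu$ is a tensor ideal for $\star$, and the Schur-Weyl functor on $\Dkar$ extends to an equivalence of symmetric monoidal triangulated categories
$$\Db(\Dab)^{op}\stackrel{\sim}{\longrightarrow}\Db(\hO_\nu)/\cT_\nu .$$
It identifies $\Dab^{op}$ with the full subcategory of objects $C$ of the quotient such that
$$\Hom(P_\beta,C[i])=0=\Hom(C,P_\beta[i])\qquad\text{for all $\beta$ and all $i<0$.}$$
\end{theorem}

\begin{proof}
The functor $\Psi$ is monoidal. For the first statement it is therefore enough to show that $\Psi$ is a Verdier quotient functor with kernel $\cT_\nu$. For $p=0$, Theorems \ref{thm:kar} and \ref{thm:ab}(a) show that $\Psi$ is an equivalence.

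Let $p>0$. By Proposition \ref{prop:acyclic}(a), the functor $\Psi$ is a Verdier quotient functor with kernel $\hG(\Ac)$. By Proposition \ref{prop:acyclic}(b) and Lemma \ref{lem:G}, this kernel is generated by the complexes $\cG_d(A)\otimes P_\beta$, where $A\in\Kb(\cY_d)$ is acyclic and $P_\beta\in O_{\nu-d}$.

By (P1) and (P2), the functor $\cG_d:\Kb(\cY_d)\to\Db(\Pol_d)$ is an equivalence. It matches the acyclic complexes with the complexes whose cohomology is killed by $f$. Moreover, the $P_\beta$ generate $\Db(\hO_{\nu-d})$ as a thick subcategory, by Theorem \ref{thm:kar}. So the kernel of $\Psi$ is generated by the modules
$$F\otimes N,\qquad F\in\Pol_d,\quad f(F)=0,\quad N\in O_{\nu-d}.$$
By (P3), these include the generators of $\cT_\nu$. Conversely, each composition factor of such an $F$ has the form $L(\mu^1)^{(1)}\otimes L(\mu^0)$ with $\mu^1\neq0$, so $F\otimes N\in\cT_\nu$. This proves the first statement.

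For the second statement we work in $\Db(\cD_\nu)$, where $P_\beta$ becomes $X^\beta$. Objects of $\cD_\nu$ clearly satisfy the condition. Let $C$ be a non-zero complex with lowest cohomology in degree $a$ and highest cohomology in degree $b$. Then
$$\Hom(X^\beta,C[a])=\Hom(X^\beta,H^a(C)),\qquad\Hom(C,X^\beta[-b])=\Hom(H^b(C),X^\beta).$$
By Lemma \ref{lem:simples}, each of these spaces is non-zero for some $\beta$. If $C$ satisfies the condition, then $a\geq0$ and $b\leq0$, so $C\in\cD_\nu$.
\end{proof}

\begin{remark}
For $p>0$, a module need not satisfy the condition of the theorem. For instance, the exact sequence
$$0\to\sM_\nu(k)\to V^{(1)}\otimes\sM_{\nu-p}(k)\to\sM_\nu(U^{(1)})\to0$$
shows that $\Psi(\sM_\nu(U^{(1)}))\cong\one[1]$.
\end{remark}

\subsection{The derived Schur-Weyl functor}

We finish by relating the theorem to the derived functor of $SW_\nu$. Extend $\cG$ to $Ind$-objects of $\cD_\nu$. Using injective resolutions by $Ind$-objects, we obtain a functor $\mathbf R\cG:\Db(\cD_\nu)\to\mathbf D(\tO_\nu)$.

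Let $\mathcal L\subset\mathbf D(\tO_\nu)$ be the localizing subcategory generated by $\cG(\Ac)$. It is zero when $p=0$.

\begin{corollary}
Over any field, $\mathbf R\cG$ is fully faithful. For $C\in\Kb(\cP_\nu)$, the natural map $\cG(C)\to\mathbf R\cG(C)$ is invertible modulo $\mathcal L$.
\end{corollary}

\begin{proof}
Recall that $\Db(\cD_\nu)$ embeds fully in the derived category of $Ind$-objects. For $C\in\Kb(\cP_\nu)$ and $Y\in\Db(\cD_\nu)$, the Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
\Hom_{\mathbf D(\tO_\nu)}(\cG(C),\mathbf R\cG(Y))\cong\Hom_{\Db(\cD_\nu)}(C,Y).
\end{equation}
Hence $\mathbf R\cG(Y)$ is right orthogonal to $\mathcal L$, and morphisms into it may be computed in $\mathbf D(\tO_\nu)/\mathcal L$.

The category $\mathbf D(\tO_\nu)$ is compactly generated, its compact objects form $\Kb(\cP_\nu)$, and $\mathcal L$ is generated by the thick subcategory $\Ac$ of compact objects. By Neeman's localization theorem (\cite[Theorem 2.1]{Ne}), the quotient $\Kb(\cP_\nu)/\Ac\cong\Db(\cD_\nu)$ embeds fully in $\mathbf D(\tO_\nu)/\mathcal L$ and generates it.

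Together with \eqref{eq:yoneda}, this shows that $\cG(C)\to\mathbf R\cG(C)$ induces a bijection on morphisms from each generator $P_\beta[i]$ in the quotient. So it is invertible there. Therefore
$$\Hom(\mathbf R\cG(C),\mathbf R\cG(Y))\cong\Hom(\cG(C),\mathbf R\cG(Y))\cong\Hom_{\Db(\cD_\nu)}(C,Y).$$
Every object of $\Db(\cD_\nu)$ is isomorphic to such a complex $C$, which completes the proof.
\end{proof}

\begin{thebibliography}{BLVZ}

\bibitem[AR]{AR} C. Aquilino, R. Reischuk, \emph{The monoidal structure on strict polynomial functors}, arXiv:1503.05108.

\bibitem[BG]{BG} P. Balmer, M. Gallauer, \emph{Finite permutation resolutions}, Duke Math. J. 172 (2023).

\bibitem[BLVZ]{BLVZ} A. Bj\"orner, L. Lov\'asz, S. Vre\'cica, R. \v{Z}ivaljevi\'c, \emph{Chessboard complexes and matching complexes}, J. London Math. Soc. 49 (1994), 25--39.

\bibitem[CO]{CO} J. Comes, V. Ostrik, \emph{On Deligne's category $\underline{Rep}^{ab}(S_d)$}, Algebra Number Theory 8 (2014), 473--496.

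\bibitem[DK]{DK} A. Day, J. R. Kujawa, \emph{Interpolating Schur algebras}, arXiv:2606.24732.

\bibitem[De]{De} P. Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[Do]{Do} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem[EA1]{EA1} I. Entova Aizenbud, \emph{Schur-Weyl duality for Deligne categories}, Int. Math. Res. Not. 2015, no. 18, 8959--9060.

\bibitem[EA2]{EA2} I. Entova Aizenbud, \emph{Schur-Weyl duality for Deligne categories II: the limit case}, Pacific J. Math. 285 (2016), 185--224.

\bibitem[FS]{FS} E. Friedlander, A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem[Ga]{Ga} K. Ganapathy, \emph{GL-algebras in positive characteristic III: the divided power algebra}, arXiv:2608.00982.

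\bibitem[GHS]{GHS} K. Ganapathy, N. Harman, A. Snowden, \emph{Deligne's interpolation category in positive characteristic}, arXiv:2612.26935.

\bibitem[Gr]{Gr} J. A. Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[Ha]{Ha} N. Harman, \emph{Stability and periodicity in the modular representation theory of symmetric groups}, arXiv:1509.06414.

\bibitem[HS]{HS} N. Harman, A. Snowden, \emph{Oligomorphic groups and tensor categories}, arXiv:2204.04526.

\bibitem[Ja]{Ja} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[Jn]{Jn} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kr]{Kr} H. Krause, \emph{Koszul, Ringel and Serre duality for strict polynomial functors}, Compos. Math. 149 (2013), 996--1018.

\bibitem[KSS]{KSS} U. Kulkarni, S. Srivastava, K. V. Subrahmanyam, \emph{Relating tensor structures on representations of general linear and symmetric groups}, arXiv:1503.09152.

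\bibitem[Mi]{Mi} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991), 463--483.

\bibitem[Na]{Na} R. Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, arXiv:1505.04294.

\bibitem[Ne]{Ne} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 547--566.

\bibitem[Ry]{Ry} C. Ryba, \emph{A permutation module Deligne category and stable patterns of Kronecker coefficients}, arXiv:1909.04100.

\end{thebibliography}

\end{document}
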